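# Classifiable C\*-algebras as twists of a single groupoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far the C\*-algebra of an essentially free étale groupoid can be moved, within the classifiable class, by changing only the twist. We construct one minimal amenable groupoid whose twisted C\*-algebras include every unital classifiable C\*-algebra with a unique trace. The same holds for each finite number of extremal traces, in both the unital and the stable setting, and for stable UCT Kirchberg algebras. In general, we prove that countably many stable classifiable C\*-algebras are twisted C\*-algebras of one essentially free groupoid if and only if their cones of traces are isomorphic.

## 1. Introduction

Twists over étale groupoids were introduced by Kumjian in [Ku], and Renault proved in [Re] that they describe all Cartan subalgebras of separable C\*-algebras. For higher-rank graphs, Kumjian, Pask, and Sims developed the theory of twisting by a 2-cocycle in [KPS2]. Armstrong and Brownlowe extended this construction to topological higher-rank graphs in [AB], where they also asked for its interpretation in terms of twisted groupoids. Twisted C\*-algebras of the relevant groupoids were later studied in [ABS]. A reason for twisting is that one combinatorial or dynamical object then yields many algebras: the 2-graph with one vertex and one edge of each colour already gives every rotation algebra. It is natural to ask how many algebras one object can yield.

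Most general results on this question say that something does not change. Kumjian, Pask, and Sims [KPS1], Gillaspy [Gi], and Bönicke [Bö] proved, in various settings, that K-theory is constant along homotopies of twists. Twists that are not homotopic can have different K-theory, as is familiar from continuous-trace algebras [Ro]. For an essentially free groupoid, the traces do not depend on the twist at all [MS].

Much more is known when the groupoid is allowed to vary. Katsura realised all UCT Kirchberg algebras by topological graphs in [Ka], and Li constructed twisted groupoid models for all stably finite classifiable C\*-algebras in [Li]. Recently, Evington and Sibbel [ES] found untwisted principal models in the purely infinite case, and Ivanov and Raad [IR] found untwisted models in the stably finite case. In each of these results, the groupoid depends on the algebra being modelled.

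In this paper we fix the groupoid, and show that the twist can carry all of the K-theory and its pairing with traces. Our main result is Theorem 3.1. It gives a single groupoid whose twists produce every unital classifiable C\*-algebra with a unique trace. So the Jiang–Su algebra, all UHF algebras, and all irrational rotation algebras have Cartan subalgebras with the same Weyl groupoid. It also shows that traces are the only obstruction to two stable classifiable C\*-algebras being twists of one essentially free groupoid.

The new ingredient is a groupoid of slowly growing discrete tori. A twist prescribes an integer magnetic flux through each torus, and these integers become the ranks of one $K_0$-class in finite-dimensional representations. This rests on Loring's calculation [Lo] for Voiculescu's almost commuting unitaries [Vo]. We use some of the integers as entries of a presentation matrix, and others as digits in an expansion of the trace pairing. To obtain simple algebras we adapt the double mapping cylinders of Elliott [El] and Razak [Ra], and the evaluation embeddings of Dadarlat [Da], so that no choice depends on the twist.

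Section 2 contains background. In Section 3 we state the main theorem and introduce families of C\*-algebras with a common groupoid. In Section 4 we construct the building blocks, and in Section 5 we construct two kinds of embedding between families. We prove the main theorem in Section 6.

## 2. Background

Throughout, $\mathbb N=\{1,2,\dots\}$, and a *groupoid* is a second-countable locally compact Hausdorff étale groupoid. We write $\mathcal K$ for the compact operators, and $\operatorname{Tr}$ for the unnormalised trace on matrices. The algebra $A^\sim$ is obtained by adjoining a new unit to $A$, and $\varepsilon\colon A^\sim\to\mathbb C$ is the quotient map. We write $\widetilde T(A)$ for the cone of densely defined lower semicontinuous traces on $A$.

### 2.1. Twisted groupoids and Cartan subalgebras

A *Cartan subalgebra* of a separable C\*-algebra $A$ is a maximal abelian subalgebra $C_0(X)$ that contains an approximate unit, is the range of a faithful conditional expectation, and whose normalisers span a dense subspace. Each normaliser $a$ determines a partial homeomorphism $\alpha_a$ of $X$ by
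$$(a^*ba)(x)=b(\alpha_a(x))\,(a^*a)(x).$$
The germs of these maps form the *Weyl groupoid* $G$. It is effective, and $A\cong C^*_r(G;\Sigma)$ for a twist $\Sigma$ [Re]. Any set of normalisers with dense span already supplies every germ.

If $A$ is simple, then $G$ is minimal. If $A$ is nuclear, then $G$ is amenable [Ta] and $A$ satisfies the UCT [BL]. Tensor products of Cartan pairs correspond to products of Weyl groupoids [BL].

**Theorem 2.1** ([Li, Theorem 1.10]). *Let $(A_n,B_n)$ be Cartan pairs. Let $A_n\to A_{n+1}$ be injective homomorphisms that map $B_n$ into $B_{n+1}$, map normalisers to normalisers, and intertwine the expectations. Then $\varinjlim B_n$ is a Cartan subalgebra of $\varinjlim A_n$.*

Composing an invariant Radon measure on $G^{(0)}$ with the expectation gives an element of $\widetilde T(C^*_r(G;\Sigma))$. We call $G$ *essentially free* if the set of units with nontrivial isotropy is null for every invariant Radon measure.

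**Theorem 2.2** (see [MS, Section 5]). *If $G$ is essentially free, then for every twist $\Sigma$ this construction identifies the topological cone of invariant Radon measures with $\widetilde T(C^*_r(G;\Sigma))$.*

### 2.2. Classifiable C\*-algebras

A C\*-algebra is *classifiable* if it is simple, separable, nuclear, and $\mathcal Z$-stable, and satisfies the UCT. If $\widetilde T(A)=\{0\}$, then such an algebra is a Kirchberg algebra. Otherwise $\widetilde T(A)$ has a base $\Delta$ that is a metrisable Choquet simplex, and there is a pairing $\rho_A\colon K_0(A)\to\operatorname{Aff}(\Delta)$.

**Theorem 2.3** ([Ph, GLN, EGLN, TWW, CETWW]; see [GL] for the unified statement). *Stable classifiable C\*-algebras are determined up to isomorphism by $K_0$, $K_1$, the cone $\widetilde T$, and the pairing. Unital ones are determined by $K_0$, the class of the unit, $K_1$, the simplex of tracial states, and the pairing.*

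The order on $K_0$ is omitted because the pairing determines it.

**Notation 2.4.** Let $\Delta$ be a nonempty metrisable Choquet simplex. By [LL], there are finite-dimensional subspaces $\mathcal A_1\subseteq\mathcal A_2\subseteq\cdots$ of $\operatorname{Aff}(\Delta)$ with dense union and the following structure. Each $\mathcal A_k$ has a basis $v_{k,1},\dots,v_{k,m_k}$ of nonnegative functions with sum $1$, and there are $\tau_{k,j}\in\Delta$ with $v_{k,i}(\tau_{k,j})=\delta_{ij}$. The maps $\Pi_kf=\sum_if(\tau_{k,i})v_{k,i}$ are contractive projections onto $\mathcal A_k$, so $\Pi_kf\to f$ for every $f$.

## 3. Twists over a common groupoid

In this section we state the main theorem. We then give a way of recognising that many C\*-algebras have the same Weyl groupoid.

### 3.1. The main theorem

**Theorem 3.1.** *Let $\Delta$ be a nonempty metrisable Choquet simplex, and let $V$ be a $\sigma$-compact subset of $\operatorname{Aff}(\Delta)$. There are minimal, amenable, effective, essentially free groupoids $G$, $G^u$, and $G^\infty$ with the following properties.*

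*(a) If $A$ is stable and classifiable, $\widetilde T(A)$ has base $\Delta$, and $\rho_A(K_0(A))\subseteq V$, then $A\cong C^*_r(G;\Sigma)$ for some twist $\Sigma$.*

*(b) If $A$ is unital and classifiable, its simplex of tracial states is $\Delta$, and $\rho_A(K_0(A))\subseteq V$, then $A\cong C^*_r(G^u;\Sigma)$ for some twist $\Sigma$.*

*(c) If $A$ is a stable UCT Kirchberg algebra, then $A\cong C^*_r(G^\infty;\Sigma)$ for some twist $\Sigma$.*

**Corollary 3.2.** *For each $n\in\mathbb N$, there is one minimal amenable groupoid whose twisted C\*-algebras include all unital classifiable C\*-algebras with exactly $n$ extremal tracial states. There is another whose twisted C\*-algebras include all stable classifiable C\*-algebras with exactly $n$ extremal rays of traces.*

*Proof.* Take $V=\operatorname{Aff}(\Delta)\cong\mathbb R^n$. ∎

**Corollary 3.3.** *Countably many stable classifiable C\*-algebras are twisted C\*-algebras of one essentially free groupoid if and only if their cones of traces are isomorphic. The same holds for unital stably finite classifiable C\*-algebras and their simplices of tracial states.*

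*Proof.* Necessity follows from Theorem 2.2. For sufficiency, use Theorem 3.1(c) if there are no nonzero traces. Otherwise identify the cones, or the simplices, and let $V$ be the union of the ranges of the pairings. This set is countable. ∎

**Remark 3.4.** Let $\mathcal W$ be the Razak–Jacelon algebra. By Corollary 3.3, every stable classifiable C\*-algebra $A$ shares a groupoid with $A\otimes\mathcal W$, which has zero K-theory.

### 3.2. Families

A matrix is *monomial* if it has at most one nonzero entry in each row and each column. An element of a product of matrix algebras is monomial if each of its components is. We write $E$ for the map that deletes all off-diagonal entries. Two monomial elements are *partners* if their corresponding entries have the same modulus.

**Definition 3.5.** Let $O$ be a countable set, and let $d\colon O\to\mathbb N$. A *family* with *coordinates* $O$ is a collection $A=(A_s)$ of separable nuclear C\*-subalgebras of $\prod_{o\in O}M_{d(o)}$ such that, for all parameters $s$ and $s'$:

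1. each coordinate map $o\colon A_s\to M_{d(o)}$ is surjective;
2. $E(A_s)\subseteq A_s$ and $E(A_s)=E(A_{s'})$; and
3. the monomial elements of $A_s$ that have a partner in $A_{s'}$ span a dense subspace of $A_s$.

A *morphism* $\varphi\colon A\to A'$ is a collection of homomorphisms $\varphi_s\colon A_s\to A'_s$ of the following form. For each coordinate $o'$ of $A'$, the map $o'\circ\varphi_s$ is a direct sum of coordinates of $A$ and a zero representation, conjugated by a permutation matrix. The summands and the permutation must not depend on $s$.

We usually suppress $s$. Statements about K-theory and traces are to be read for each $s$ separately.

**Lemma 3.6.** *Let $D_1\to D_2\to\cdots$ be injective morphisms of families. Then $\varinjlim E(D_{n,s})$ is a Cartan subalgebra of $\varinjlim D_{n,s}$, and its Weyl groupoid does not depend on $s$.*

*Proof.* By (1) and (2), $E(D_{n,s})$ maps onto the diagonal matrices in each coordinate. Hence it is maximal abelian, and its normalisers are exactly the monomial elements. It contains $a^*a$ and $aa^*$ for each monomial $a$, so it contains an approximate unit. Since $E$ is faithful, it is a Cartan subalgebra. Morphisms commute with $E$ and preserve monomial elements, so Theorem 2.1 applies.

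The inductive system of diagonals does not depend on $s$. Morphisms preserve partners, and partners $a,a'$ satisfy $a^*ba=a'^*ba'$ for all diagonal $b$. So partners induce the same partial homeomorphism of the spectrum of the limit diagonal. By (3), the sets of germs for $s$ and $s'$ coincide, and so do their topologies. ∎

Families are closed under $c_0$-direct sums and matrix amplification. They are closed under $A\mapsto A^\sim$, with $\varepsilon$ as a new coordinate, and under $A\mapsto C_0(\mathbb R)\otimes A$, using evaluation at rational points. Given morphisms $\varphi_0,\varphi_1\colon A\to B$, we define
$$\operatorname{Cyl}(\varphi_0,\varphi_1)=\{(a,f)\in A\oplus C([0,1],B): f(0)=\varphi_0(a),\ f(1)=\varphi_1(a)\}.$$
Its coordinates are those of $A$, together with the *interior coordinates* $(a,f)\mapsto o(f(t))$, for $t\in\mathbb Q\cap(0,1)$ and $o$ a coordinate of $B$.

This is again a family. Conditions (1) and (2) are clear. For (3), a monomial $a$ has the monomial lift given by
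$$f(t)=(1-2t)_+\varphi_0(a)+(2t-1)_+\varphi_1(a),$$
and lifts of partners are partners. These lifts and the ideal $C_0((0,1),B)$ span a dense subspace. With any coefficients, there is an exact sequence
$$\cdots\to K_*(\operatorname{Cyl}(\varphi_0,\varphi_1))\to K_*(A)\xrightarrow{\varphi_{0*}-\varphi_{1*}}K_*(B)\to K_{*+1}(\operatorname{Cyl}(\varphi_0,\varphi_1))\to\cdots.\tag{3.1}$$

From now on we fix $\Delta$ and $V$ as in Theorem 3.1.

**Definition 3.7.** A *weight* on a family is a collection $w=(w_o)$ of strictly positive functions in $\operatorname{Aff}(\Delta)$, independent of $s$, whose *mass* $|w|=\sum_od(o)w_o$ converges uniformly. For $\tau\in\Delta$, it defines a faithful trace
$$\mu_\tau=\sum_ow_o(\tau)\operatorname{Tr}\circ\,o$$
of norm $|w|(\tau)$. If $\pi$ is a direct sum of coordinates and a zero representation, we write $[\pi:o]$ for the number of times $o$ is listed in $\pi$. A morphism $\iota$ of weighted families *preserves weights* if $w_o=\sum_{o'}[o'\circ\iota:o]\,w'_{o'}$ for all $o$. In that case $\mu'_\tau\circ\iota=\mu_\tau$.

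## 4. Families built from magnetic flux

In this section we construct a family with one $K_0$-generator whose ranks are prescribed by the parameter. We use it to prescribe K-groups and values of the pairing.

### 4.1. Growing tori

We begin with a line into which one point is being inserted. Let $U_1$ be the bilateral shift on $\ell^2(\mathbb Z)$. Let $U_0$ be the bilateral shift on $\ell^2(\mathbb Z\setminus\{0\})$, which sends $\delta_{-1}$ to $\delta_1$. For $g\in C(\mathbb T)$, we extend $g(U_0)$ by zero on $\delta_0$. Let $\zeta$ be the identity function on $\mathbb T$.

Let $P_0$ be the $*$-algebra of norm-continuous maps $f\colon[0,1]\to B(\ell^2(\mathbb Z))$ for which there is a Laurent polynomial $g$, the *symbol* of $f$, such that:

- $f(0)=g(U_0)$ and $f(1)=g(U_1)$; and
- the matrices $f(\theta)-g(U_1)$ are all supported in one finite subset of $\mathbb Z^2$.

Let $P$ be the closure of $P_0$.

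**Lemma 4.1.** *The algebra $P_0$ is closed under $E$ and spanned by pointwise monomial elements. Every $*$-homomorphism from $P_0$ to a C\*-algebra extends to $P$. The algebra $P$ is nuclear, $K_0(P)=0$, and $K_1(P)=\mathbb Z[z]$ for a unitary $z\in1+P_0$ with $z(1)=U_1$.*

*Proof.* Closure under $E$ is clear. The piecewise linear path from $U_0^k$ to $U_1^k$ through their entrywise minimum is monomial and has symbol $\zeta^k$. The ideal $J_0$ of elements with symbol zero is spanned by scalar functions times matrix units. This proves the first assertion.

The ideal $J_0$ is an increasing union of C\*-algebras, so a representation of $P_0$ is contractive on the essential subspace of $J_0$. On the complement it factors through the Laurent polynomials, and is again contractive.

There is an extension $0\to C_0((0,1),\mathcal K)\to P\to C(\mathbb T)\to0$, so $P$ is nuclear. If $e_{00}$ is the projection onto $\mathbb C\delta_0$, then $1$ lifts to $\theta\mapsto1-(1-\theta)e_{00}$. So the exponential map is an isomorphism. Thus $K_0(P)=0$, and the symbol map is an isomorphism on $K_1$. Finally, $U_1^*(U_0+e_{00})$ is a transposition. Connecting it to $1$ in $U(2)$ gives a unitary path $z$ from $U_0+e_{00}$ to $U_1$ such that $z-1\in P_0$ has symbol $\zeta-1$. ∎

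**Proposition 4.2.** *Let $J$ be a nonempty countable set, and let $\ell\colon J\to\mathbb N$ be finite-to-one. There is a family $S$, parametrised by the bounded functions $n\colon J\to\mathbb Z$, with the following properties.*

*(a) Its coordinates are the pairs $(j,t)$ with $j\in J$ and $t\in\mathbb Q\cap[\ell_j,\infty)$, and $d(j,t)=\lceil t\rceil\lceil\sqrt2t\rceil$.*

*(b) $K_1(S_n)=0$, and $K_0(S_n)\cong\mathbb Z$ has a generator $x$ whose image under the coordinate $(j,t)$ is $n_j\in\mathbb Z$.*

We refer to $\{j\}\times[\ell_j,\infty)$ as the *ray* $j$, and to $n_j$ as its *flux*.

*Proof.* We first wrap $P_0$ around circles. Let $f\in P_0$ have symbol $g$, and write $t=N+\theta$ with $N$ an integer and $\theta\in(0,1]$. Identify $\{1,\dots,N+1\}$ with $\mathbb Z/(N+1)$, and let $U^{(N+1)}$ be its cyclic shift. For large $t$, put
$$f^\flat(t)=g(U^{(N+1)})+\big(f(\theta)-g(U_1)\big)\in M_{\lceil t\rceil}\subseteq\mathcal K(\ell^2(\mathbb N)),$$
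where the indices of the second term are reduced modulo $N+1$. As $\theta\to0$, this tends to $g(U^{(N)})\oplus0=f^\flat(N)$. So $f^\flat$ is bounded and continuous for large $t$. The map $f\mapsto f^\flat$ respects each given sum, product, and adjoint for large $t$. In the same sense it commutes with $E$ and preserves monomial elements.

Let $Y$ be the disjoint union of the rays. The function $t$ is proper on $Y$. Let $\mathcal D$ be the algebra of bounded continuous maps $a\colon Y\to\mathcal K(\ell^2(\mathbb N^2))$ with $a(j,t)\in M_{\lceil t\rceil}\otimes M_{\lceil\sqrt2t\rceil}$. Let $I$ be the ideal of those that vanish at infinity. It is a full hereditary subalgebra of the contractible algebra $C_0(Y,\mathcal K)$, so $K_*(I)=0$. By Lemma 4.1, the formula
$$(f_1\otimes f_2)^\flat(j,t)=f_1^\flat(t)\otimes f_2^\flat(\sqrt2t)$$
defines a homomorphism $P\otimes P\to\mathcal D/I$.

We now insert the flux. For each $k\in\mathbb Z$, fix a rank-one projection $b_k\in M_2(C(\mathbb T^2))$ with $[b_k]=1+k\,[\zeta]\times[\zeta]$. Give each index $\omega\in\mathbb N^2$ the position
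$$\operatorname{pos}_t(\omega)=\big(e^{2\pi i\omega_1/t},e^{2\pi i\omega_2/(\sqrt2t)}\big)\in\mathbb T^2.$$
Choose unit vectors $\xi_{j,t}(\omega)$ in the range of $b_{n_j}(\operatorname{pos}_t(\omega))$, continuously in $t$. Define isometries $\Xi_{j,t}$ by $\delta_\omega\mapsto\delta_\omega\otimes\xi_{j,t}(\omega)$.

Let $f$ be in the algebraic tensor product $P_0\odot P_0$. The matrices $f^\flat(j,t)$ have a bounded number of nonzero entries in each row and column. These entries join indices whose positions differ by $O(1/t)$. Only finitely many $b_k$ occur, so $\Xi\Xi^*$ asymptotically commutes with $f^\flat\otimes1_2$. Hence
$$\Phi_n(f)=\Xi^*(f^\flat\otimes1_2)\Xi+I$$
defines a homomorphism $\Phi_n\colon P\otimes P\to\mathcal D/I$. Let $S_n\subseteq\mathcal D$ be the preimage of its range.

Compression by $\Xi$ fixes diagonal entries. It multiplies the other nonzero entries of $f^\flat$ by inner products whose moduli tend uniformly to $1$. Fix $f\in P\otimes P$, a lift $a$ of $\Phi_n(f)$, and $\omega,\omega'\in\mathbb Z^2$, read modulo $(\lceil t\rceil,\lceil\sqrt2t\rceil)$ when used as indices of $a$. By approximation from $P_0\odot P_0$,
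$$|a(j,t)_{\omega\omega'}|-|f(\theta_1,\theta_2)_{\omega\omega'}|\to0,$$
where $(\theta_1,\theta_2)\in(0,1]^2$ is $(t,\sqrt2t)$ modulo $\mathbb Z^2$. Every tail of this curve is dense, so $\Phi_n$ is injective. Thus $S_n$ is nuclear, and $K_*(S_n)\cong K_*(P\otimes P)$. By the Künneth theorem, $K_1(S_n)=0$ and $K_0(S_n)$ is freely generated by $x=[z]\times[z]$.

We check that $S$ is a family. The coordinates are already surjective on $I$, and $E(S_n)\subseteq S_n$ is independent of $n$. The ideal $I$ is common to all $S_n$ and is densely spanned by monomial elements. Let $f=f_1\otimes f_2$ with $f_1,f_2$ monomial. Cut $f^\flat$ off so that it is supported where $t$ is large, and multiply its entries by the *phases* of the inner products above. This gives a monomial lift of $\Phi_n(f)$. The same cut-off can be used for two parameters $n$ and $n'$, and the resulting lifts are partners.

It remains to compute the image of $x$. Put $z^\flat=1+(z-1)^\flat$ and $\Theta_t=\operatorname{diag}(e^{2\pi ik/t})_{k\in\mathbb N}$. There is an asymptotic morphism
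$$\beta_t\colon C_0(\mathbb T\setminus\{1\})\otimes C(\mathbb T)\to\mathcal K,\qquad g\otimes h\mapsto g(z^\flat(t))\,h(\Theta_t).$$
For integer $t$, the unitaries $z^\flat(t)$ and $\Theta_t$ restrict on $\mathbb C^t$ to Voiculescu's shift and clock matrices. Their Bott invariant is $\pm1$ [Lo, EL], so $\beta_*([\zeta]\times[\zeta])=\pm1$. Also $\beta_*([\zeta]\times[1])\in K_1(\mathcal K)=0$.

The image of $x$ is constant along the ray $j$, so it can be computed as $t\to\infty$. After conjugation by $\Xi$, a lift of $\Phi_n(g_1(z)\otimes g_2(z))$ agrees asymptotically on this ray with
$$(\beta_t\otimes\beta_{\sqrt2t}\otimes\operatorname{id}_{M_2})(g_1\otimes g_2\otimes b_{n_j}),$$
with the tensor factors suitably ordered. We apply this to $[\zeta]\times[\zeta]$ and use multiplicativity of external products. The summand $1$ of $[b_{n_j}]$ contributes $0$. The other summand contributes $\pm n_j$, with a sign independent of $j$ and $n$. Replacing $x$ by $-x$ if necessary gives (b). ∎

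### 4.2. Prescribing K-groups

A *pattern* is a subset $\mathcal P\subseteq\mathbb N^2$ whose rows and columns are finite and nonempty. An integer matrix $a=(a_{lk})$ supported on $\mathcal P$ is an endomorphism of $\bigoplus_{\mathbb N}\mathbb Z$.

For each $k$, let $S^{(k)}$ be a family from Proposition 4.2 with a ray $l$ of flux $a_{lk}$ for each $(l,k)\in\mathcal P$. It may have further rays. Choose one coordinate on each ray $l$. For any sufficiently large integers $d_l$, define
$$\varphi\colon\bigoplus_kS^{(k)}\to\bigoplus_lM_{d_l}$$
by letting its $l$-th component be the direct sum of the chosen coordinates on the rays labelled $l$, padded with zeros. Then $C(a)=\operatorname{Cyl}(\varphi,0)$ is a family as $a$ varies. By (3.1),
$$K_0(C(a))=\ker a,\qquad K_1(C(a))=\operatorname{coker}a.\tag{4.1}$$

One pattern suffices for all cokernels. Divide the rows into *levels* of size $2n$, for $n\ge1$. Divide the columns into levels of size $2n+1$, for $n\ge0$. Allow a column of level $n$ to meet the rows of levels $n$ and $n+1$.

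**Lemma 4.3.** *Every countable abelian group $H$ is the cokernel of an injective matrix with this pattern. Moreover, each element of $H$ is represented by a vector supported on level $n$, for all large $n$.*

*Proof.* Enumerate $H$, allowing repetitions. Let $H^{(n)}$ be generated by the first $n$ elements. Put $\Gamma_n=H^{(n)}\oplus\mathbb Z^{n-\operatorname{rank}H^{(n)}}$, which has rank $n$, and choose a surjection $\mathbb Z^{2n}\to\Gamma_n$. Map $\Gamma_n$ to $\Gamma_{n+1}$ by inclusion on the first summand and zero on the second. Then $\varinjlim\Gamma_n=H$.

The kernel of the surjection $\Gamma_n\oplus\mathbb Z^{2n+2}\to\Gamma_{n+1}$ is torsion-free, because the map is injective on $H^{(n)}$. So it is free of rank $2n+1$. Lift a basis to $\mathbb Z^{2n}\oplus\mathbb Z^{2n+2}$, and use these vectors as the columns of level $n$. By induction, the columns of levels below $n$ are independent, and their cokernel in the rows of levels at most $n$ is $\Gamma_n$. The result follows by taking the limit. ∎

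Suppose now that each parameter $s$ specifies countable abelian groups $H_0$ and $H_1$. Choose matrices $a^{(0)}$ and $a^{(1)}$ for them by Lemma 4.3. Let $d_l$ be a prime depending only on the level of $l$, with different primes for different levels. Define
$$W=C(a^{(1)})\oplus\big(C_0(\mathbb R)\otimes C(a^{(0)})\big),\qquad\text{so that }K_i(W)=H_i.$$

Let $Q$ be the one-point compactification of $\mathbb N\times(0,1)\times\mathbb R$. The scalar-valued functions in the second summand give a central copy of $C(Q)$ in $W^\sim$. The Bott element of the $l$-th cell maps to $d_l$ times the $l$-th generator of $H_0$.

Each $y\in H_0$ is represented on two different levels, and the corresponding primes are coprime. So $y$ is the image of a finite integer combination of these Bott elements. Hence there is a line bundle $L_y$ on $Q$, pulled back from a finite wedge of 2-spheres, such that
$$[L_y]-1\text{ maps to }y,\qquad[L_y]+[L_y^*]=2.\tag{4.2}$$

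An *amplification* is a collection of algebras
$$\mathcal M=\operatorname{End}_{W^\sim}\Big(\bigoplus_{i=1}^NL_i\otimes_{C(Q)}W^\sim\Big),$$
where the $L_i$ are line bundles on $Q$, identified with their modules of sections, and $\sum_i[L_i]=N$. The bundles may depend on $s$, but $N$ may not.

Fix a unit vector in every fibre of every bundle used, with no continuity requirement. Each coordinate of $W^\sim$ then gives a coordinate of $\mathcal M$. In particular, there is a coordinate $\varepsilon\colon\mathcal M\to M_N$. With these coordinates $\mathcal M$ is a family. Indeed, its diagonal is $E(W^\sim)^N$. Partners are obtained by tensoring partners in $W^\sim$ with sections of equal modulus, supported in open sets that trivialise the bundles for both parameters.

Morita equivalence gives $KK(D,\mathcal M)=KK(D,W)\oplus KK(D,\mathbb C)$. For a morphism $r\colon D\to\mathcal M$, we write $\bar r\in KK(D,W)$ for the first component of its class. The second component is $[\varepsilon\circ r]$. The condition $\sum_i[L_i]=N$ ensures that
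$$\text{the unital map }\mathbb C\to\mathcal M\text{ has first component zero.}\tag{4.3}$$

### 4.3. Prescribing the pairing

Write $V$ as an increasing union of compact sets $V_k$. The functions $\operatorname{dist}(\cdot,\mathcal A_k)$ tend to zero uniformly on compact sets. After passing to a subsequence of the $\mathcal A_k$, we may assume that $\operatorname{dist}(f,\mathcal A_k)\le2^{-k}$ for $f\in V_k$. Then
$$V'=\{f\in\operatorname{Aff}(\Delta):\operatorname{dist}(f,\mathcal A_k)=O(2^{-k})\}$$
is a linear subspace containing $V$ and the constants.

**Proposition 4.4.** *There is a weighted family $F$, parametrised by $V'\sqcup\{\mathrm{off}\}$, with a coordinate $o_\star$, such that:*

*(a) $K_*(F_{\mathrm{off}})=0$;*

*(b) for $f\in V'$, we have $K_1(F_f)=0$ and $K_0(F_f)=\mathbb Zx$, where $(o_\star)_*(x)=1$ and $\mu_\tau(x)=f(\tau)$ for all $\tau\in\Delta$; and*

*(c) for every parameter, the map $(t,\tau)\mapsto t\mu_\tau$ is injective on $(0,\infty)\times\Delta$.*

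*Proof.* We take $F=C(a)$ for the pattern $\{(l,l),(l,l+1):l\in\mathbb N\}$. For the parameter $\mathrm{off}$, let $a$ be the identity. Otherwise let $a$ be the backward shift, so that $\ker a$ is generated by the class $x$ of $S^{(1)}$. Then (4.1) gives the stated K-groups.

Give $S^{(1)}$ an extra ray $\star$ of flux $1$, and let $o_\star$ be a coordinate on it. Give it further rays $(k,i)$, for $k\in\mathbb N$ and $i\le m_k$, starting at $\ell_{(k,i)}=k$. Their fluxes $n_{k,i}$ are zero for the parameter $\mathrm{off}$, and are chosen below otherwise.

Put $v'_{k,i}=\frac12(v_{k,i}+1/m_k)$. These functions are strictly positive, have sum $1$, and form a basis of $\mathcal A_k$. If $g=\sum_ic_iv_{k,i}$ and $\bar c$ is the mean of the $c_i$, then $g=\sum_i(2c_i-\bar c)v'_{k,i}$. So the coefficients of $g$ in the new basis have modulus at most $3\|g\|$.

Distribute the function $2^{-k}v'_{k,i}$ over the coordinates of the ray $(k,i)$, in strictly positive proportions. The first coordinate has size at most $2k^2$. By concentrating the distribution there, we arrange that the ray has mass at most $3k^22^{-k}v'_{k,i}$. Give all other coordinates of $F$ positive constant weights of finite total mass. This defines a weight.

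The ray $(k,i)$ is not used by $\varphi$. So $F$ contains $he$ for every $h\in C_c([k,\infty))$, where $e$ is the first diagonal matrix unit on that ray. As $h$ increases to $1$, we have $\mu_\tau(he)\to2^{-k}v'_{k,i}(\tau)$. These functions span a dense subspace of $\operatorname{Aff}(\Delta)$, which proves (c).

The class $x$ vanishes in the coordinates of $S^{(k)}$ for $k>1$. It also vanishes in the interior coordinates, since these are homotopic to zero. Hence
$$\mu_\tau(x)=c+\sum_{k,i}n_{k,i}2^{-k}v'_{k,i}(\tau),$$
where the constant $c$ is the total weight of the ray $\star$.

Given $f\in V'$, choose $f_k\in\mathcal A_k$ with $\|f-c-f_k\|=O(2^{-k})$. Put $g_0=0$. Recursively, write $f_k-g_{k-1}=\sum_ic_{k,i}v'_{k,i}$, and set
$$n_{k,i}=\lfloor2^kc_{k,i}\rfloor,\qquad g_k=g_{k-1}+\sum_in_{k,i}2^{-k}v'_{k,i}.$$
Then $\|f_k-g_k\|\le2^{-k}$. It follows that $\max_i|c_{k,i}|=O(2^{-k})$, so the fluxes are bounded. Since $g_k\to f-c$, we obtain (b). ∎

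Because $V'$ is a linear space, we can rescale the weight and reparametrise. So the mass of $F$ can be taken as small as we like.

## 5. Two embeddings of families

In this section we fix a weighted family $D$, a morphism $r\colon D\to\mathcal M$ into an amplification, and $\eta\in(0,1/2]$. An *$\eta$-enlargement* of $(D,r)$ consists of a weighted family $D'$, an injective weight-preserving morphism $\iota\colon D\to D'$, and a morphism $r'$ from $D'$ into an amplification, such that
$$|w'|\le|w|+\eta\qquad\text{and}\qquad\bar r'\circ[\iota]=\bar r.$$
Our first enlargement corrects K-theory with finite coefficients. The second controls ideals and traces.

**Proposition 5.1.** *For each $m\in\mathbb N$, there is an $\eta$-enlargement such that $\iota$ is an isomorphism on $K_*\otimes\mathbb Q$ and, for every prime $p$ with $p^2\mid m$:*

*(a) $\bar r'$ maps $K_*(D';\mathbb Z/p)$ onto $K_*(W;\mathbb Z/p)$; and*

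*(b) if $\xi\in K_*(D;\mathbb Z/p)$ and $\bar r_*\xi=0$, then $\iota_*\xi=0$.*

*Proof.* Append $(m-1)N$ trivial bundles to $\mathcal M$, and add to $r$ the direct sum of $m-1$ copies of $\varepsilon\circ r$, acting by scalar matrices. This does not change $\bar r$. So we may assume that the second component of $[r]$ is divisible by $m$.

Define $\varphi_0,\varphi_1\colon M_m(D)\oplus\mathcal M\to M_m(\mathcal M)$ by
$$\varphi_0(b,y)=(\operatorname{id}\otimes r)(b),\qquad\varphi_1(b,y)=1_m\otimes y.$$
Let $D'=\operatorname{Cyl}(\varphi_0,\varphi_1)$. Let $\iota(a)$ be $(1_m\otimes a,r(a))$ together with the constant path, and let $r'$ be the projection onto the component $y$. Then $r'\circ\iota=r$.

The middle map of (3.1) is $(\xi,\upsilon)\mapsto r_*\xi-m\upsilon$. Rationally, it is surjective and its kernel is $\{(m\xi,r_*\xi)\}$. So $\iota$ is a rational isomorphism.

Now take coefficients in $\mathbb Z/p$, so that all groups are annihilated by $m$. Each $(0,\upsilon)$ lies in the kernel of the middle map, and so lifts to $D'$. This proves (a).

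If $\bar r_*\xi=0$, then $r_*\xi=0$ by the first paragraph. Hence $\xi$ lifts to the mapping cone $C=\operatorname{Cyl}(r,0)$. For $\sigma\in[0,1]$, define a homomorphism $h_\sigma\colon C\to D'$ by
$$h_\sigma(a,f)=\big((1_m\otimes a,f(\sigma)),\ t\mapsto1_m\otimes f(\sigma t)\big).$$
Then $h_0$ is the composite $C\to D\xrightarrow{\iota}D'$. The map $h_1$ factors through the $m$-fold diagonal embedding $C\to M_m(C)$, and so induces zero. This proves (b).

Finally we define the weight. Each coordinate $o$ of $D$ gives a coordinate $\hat o$ of $M_m(D)$, and $\hat o\circ\iota=o^{\oplus m}$. Enumerate the other coordinates of $D'$ as $o'_1,o'_2,\dots$. Each $o'_k\circ\iota$ involves only finitely many $o$. So we can give $o'_k$ a positive constant weight $c_k$ such that
$$d(o'_k)c_k\le2^{-k}\eta\qquad\text{and}\qquad[o'_k\circ\iota:o]\,c_k\le2^{-k-1}w_o\quad\text{for all }o.$$
Give $\hat o$ the weight $\frac1m\big(w_o-\sum_k[o'_k\circ\iota:o]c_k\big)$. Then $\iota$ preserves weights, and $|w'|\le|w|+\eta$. ∎

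For the second enlargement we need to approximate a weight by finitely many representations.

**Lemma 5.2.** *For every $\gamma>0$, there are a constant $c>0$, points $\tau_1,\dots,\tau_q\in\Delta$, finite direct sums $\pi_i$ of coordinates with $\dim\pi_i>1/\gamma$, and strictly positive $g_i\in\operatorname{Aff}(\Delta)$, all independent of $s$, such that:*

*(a) $\|c\operatorname{Tr}\circ\,\pi_i-\mu_{\tau_i}\|<\gamma$ for each $i$; and*

*(b) the functions $w_o-\sum_i[\pi_i:o]g_i$ form a weight of mass less than $\gamma$.*

*Proof.* Let $\delta>0$ be small. Choose a nonempty finite set $O_0$ of coordinates outside which the mass is less than $\delta$. Choose $k$ with $(1-\delta)w_o\le\Pi_kw_o\le(1+\delta)w_o$ for $o\in O_0$. Put $\tau_i=\tau_{k,i}$ and $g_i=c(v_{k,i}+c)$. Let $\pi_i$ be the sum of coordinates from $O_0$ with
$$[\pi_i:o]=\lfloor(1-2\delta)w_o(\tau_i)/c\rfloor.$$
As $c\to0$, we have $\dim\pi_i\to\infty$ and $c[\pi_i:o]\to(1-2\delta)w_o(\tau_i)$ for $o\in O_0$. Also $\sum_i[\pi_i:o]g_i$ tends uniformly to $(1-2\delta)\Pi_kw_o$, which lies between $(1-3\delta)w_o$ and $(1-\delta)w_o$. So it suffices to take first $\delta$ and then $c$ small enough. ∎

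**Proposition 5.3.** *There is an $\eta$-enlargement such that $\iota$ is an isomorphism on K-theory, together with finite-dimensional representations $\pi_0,\dots,\pi_q$ of $D$, such that:*

*(a) for each $i$, there are $c_i>0$ and $\tau_i\in\Delta$ with $\|c_i\operatorname{Tr}\circ\,\pi_i-\mu_{\tau_i}\|<2\eta$;*

*(b) the restriction to $D$ of each irreducible representation of $D'$ contains some $\pi_i$; and*

*(c) each $\lambda\in\widetilde T(D')$ is bounded, and $\lambda\circ\iota$ is within $\eta\|\lambda\circ\iota\|$ of a nonnegative combination of the traces $\operatorname{Tr}\circ\,\pi_i$.*

*Proof.* Write $N_i=\dim\pi_i$. Lemma 5.2 gives a sum of coordinates $\pi_0$ that satisfies (a) and has $N_0>1/\eta$. Choose $\gamma>0$ such that $\gamma N_0<\eta$ and the functions $w_o-\gamma[\pi_0:o]$ form a weight. Apply Lemma 5.2 to this weight, with tolerance $\gamma/2$. We obtain $\pi_1,\dots,\pi_q$ satisfying (a), strictly positive functions $g_i$, and a weight $w^*$ with $|w^*|<\gamma/2$, such that
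$$w_o=w^*_o+\gamma[\pi_0:o]+\sum_{i=1}^q[\pi_i:o]g_i.\tag{5.1}$$

Extend each $\pi_i$ unitally to $D^\sim$, and apply $\pi_i$ and $\varepsilon$ entrywise to matrices. Put
$$R=M_{1+N_0}(D^\sim)\oplus\bigoplus_{i=0}^qM_{N_i},\qquad\psi(a)=\big(a\oplus(\pi_0(a)\otimes1_{D^\sim}),\ \pi_0(a),\dots,\pi_q(a)\big)\in R.$$
Define morphisms from $R$ to a sum $B$ of $q+2$ matrix algebras by
$$\begin{aligned}\varphi_0(b,y_0,\dots,y_q)&=\Big(\big(\pi_i(b)\oplus0_{N_i}\big)_{i=0}^q,\ \varepsilon(b)\Big),\\ \varphi_1(b,y_0,\dots,y_q)&=\Big(\big(y_i\oplus\varepsilon(b)^{\oplus N_i}\big)_{i=0}^q,\ 0_1\oplus y_0\Big).\end{aligned}$$
Up to permutation, the $i$-th components of $\varphi_0\psi$ and $\varphi_1\psi$ are both $\pi_i\oplus\pi_0^{\oplus N_i}\oplus0_{N_i}$. The last components are both $0_1\oplus\pi_0$. After conjugating $\varphi_1$ by a permutation matrix, we have $\varphi_0\psi=\varphi_1\psi$. Let $D'=\operatorname{Cyl}(\varphi_0,\varphi_1)$, and let $\iota(a)$ be $\psi(a)$ together with the constant path.

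On $K_0(R)=K_0(D)\oplus\mathbb Z\oplus\mathbb Z^{q+1}$, the middle map of (3.1) is
$$(\xi,k,y_0,\dots,y_q)\mapsto\big((\pi_{i*}\xi-y_i)_{i=0}^q,\ k-y_0\big).$$
This map is surjective, and $\psi_*$ is an isomorphism of $K_0(D)$ onto its kernel. Since $K_1(B)=0$, the map $\iota$ is an isomorphism on both K-groups.

Extend $r$ unitally to $D^\sim$. Let $r'\colon D'\to M_{1+N_0}(\mathcal M)$ be given by applying it entrywise to the component $b$. Then $r'\circ\iota=r\oplus(\pi_0\otimes1_{\mathcal M})$. So $\bar r'\circ[\iota]=\bar r$ by (4.3).

Each coordinate $o$ of $D$ gives a coordinate of $M_{1+N_0}(D^\sim)$ that restricts to $o\oplus\pi_0^{\oplus d(o)}$. Give it the weight $w^*_o$. Give the coordinate $y_0$ the weight $\gamma-|w^*|$, and give $y_i$ the weight $g_i$ for $i\ge1$. By (5.1), these assignments reproduce $w$ and have mass $|w|$. The remaining coordinates are $\varepsilon(b)$ and the interior coordinates. Each restricts to a sum of copies of the $\pi_i$ and a zero representation. Give them sufficiently small positive constant weights, and subtract the corresponding amounts from the weights of the $y_i$. We obtain an $\eta$-enlargement.

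An irreducible representation of $D'$ is either an evaluation at an interior point or factors through $R$. Interior evaluations and the $y_i$ satisfy (b) by construction. If $\sigma$ is an irreducible representation of $D^\sim$, then $\operatorname{id}\otimes\sigma$ restricts to $\sigma|_D\oplus(\pi_0\otimes1)$. This proves (b).

For (c), we first show that $D'$ equals its Pedersen ideal. This ideal maps onto the unital quotient $R$. Each component of $\varphi_0$ and of $\varphi_1$ is nonzero. So, by compactness, the ideal contains a positive element whose path $h$ is nonzero in every summand of $B$ at every point of $[0,1]$. Work in one summand, with matrix units $e_{kl}$. A positive $f\in C_0((0,1),B)$ can then be written as
$$f=\sum_{k,l}g\,e_{kl}\,h\,e_{lk}\,g,\qquad g=(f/\operatorname{Tr}h)^{1/2}.$$
So the Pedersen ideal contains $C_0((0,1),B)$, and is all of $D'$. Hence every $\lambda\in\widetilde T(D')$ is bounded.

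Such a trace is the sum of an integral of traces of interior evaluations, a trace on $\bigoplus_iM_{N_i}$, and a trace $\operatorname{Tr}\otimes\lambda'$ on $M_{1+N_0}(D^\sim)$. The first two restrict to nonnegative combinations of the $\operatorname{Tr}\circ\,\pi_i$. The third restricts to $\lambda'|_D+\lambda'(1)\operatorname{Tr}\circ\,\pi_0$. Finally,
$$\|\lambda'|_D\|\le\lambda'(1)\le\|\lambda\circ\iota\|/N_0\le\eta\|\lambda\circ\iota\|.\qquad∎$$

## 6. The proof of the main theorem

We treat the stable and unital cases together. The parameter $s$ runs over representatives of all triples $(H_0,H_1,\rho)$, where $H_0,H_1$ are countable abelian groups and $\rho\colon H_0\to\operatorname{Aff}(\Delta)$ is a homomorphism with range in $V$. In the unital case, $s$ also specifies $u\in H_0$ with $\rho(u)=1$. We may assume that $V$ contains the constants, so that parameters exist.

For each $s$, choose a maximal $\mathbb Z$-independent list $y_1,y_2,\dots$ in $H_0$. It may be finite or empty. In the unital case, choose it instead so that $u,y_1,y_2,\dots$ is maximal independent.

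In the stable case, let $D_1=C(a^{(1)})$ with any weight, and let $r_1$ be its inclusion in $W^\sim$. In the unital case, add to $D_1$ a summand $\mathbb Ce$ of weight $1$. Append $L_u$ and $L_u^*$ to the amplification, and let $r_1(e)$ be the projection onto $L_u$. Then $\bar r_{1*}[e]=u$.

We pass from $(D_n,r_n)$ to $(D_{n+1},r_{n+1})$ in three steps.

1. Add a direct summand $F$ from Proposition 4.4, of mass at most $2^{-n}$. If $y_n$ exists, use the parameter $\rho(y_n)$, write $x_n$ for the generator of $K_0(F)$, and put $L=L_{y_n}$. Otherwise use the parameter $\mathrm{off}$, and let $L$ be trivial. Append $d(o_\star)$ copies each of $L$ and $L^*$ to the amplification. Let $F$ act on the copies of $L$ through $o_\star$. By (4.2), the class $x_n$ is sent to $y_n$.
2. Apply Proposition 5.1 with $m=n!$ and $\eta=2^{-n}$.
3. Apply Proposition 5.3 with $\eta=2^{-n}$.

Let $A_s=\varinjlim D_{n,s}$. This algebra is separable and nuclear. The masses are bounded by a constant $C$, so the $\mu_\tau$ extend to bounded traces on $A_s$. For each $a$, the map $\tau\mapsto\mu_\tau(a)$ is continuous and affine. By Lemma 3.6, there is one groupoid $G_0$ such that
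$$A_s\cong C^*_r(G_0;\Sigma_s)\quad\text{for all }s.$$

**Lemma 6.1.** *Each $A_s$ is simple.*

*Proof.* A nonzero ideal contains a nonzero positive element $a$ of some $D_m$. By faithfulness and compactness, $\min_\tau\mu_\tau(a)>0$. For large $n$, Proposition 5.3(a) shows that $\pi_i(a)\ne0$ for every representation $\pi_i$ used in step 3. By Proposition 5.3(b), $a$ is then full in $D_{n+1}$. ∎

**Lemma 6.2.** *The map $\tau\mapsto\mu_\tau$ is an affine homeomorphism of $\Delta$ onto a base of $\widetilde T(A_s)$.*

*Proof.* By Proposition 4.4(c) and compactness, it suffices to show that every $\lambda\in\widetilde T(A_s)$ has the form $t\mu_\tau$.

Let $D$ be the algebra to which step 3 is applied in round $n$, and let $\eta=2^{-n}$. The restriction of $\lambda$ to $D_{n+1}$ is densely defined, so Proposition 5.3(c) applies. Write the resulting combination as $\sum_it'_ic_i\operatorname{Tr}\circ\,\pi_i$. Put $t_n=\sum_it'_i$, and let $\sigma_n\in\Delta$ be the corresponding barycentre of the $\tau_i$ (any point if $t_n=0$). Then
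$$\|(\lambda-t_n\mu_{\sigma_n})|_D\|\le\eta\|\lambda|_D\|+2\eta t_n.$$
Since $\eta\le1/2$, this gives $\|\lambda|_D\|\le2(C+1)t_n$. Hence
$$\|(\lambda-t_n\mu_{\sigma_n})|_{D_n}\|\le2^{-n}(2C+4)t_n.\tag{6.1}$$

The norms $\|\mu_\tau|_{D_1}\|$ are bounded away from zero. Restricting (6.1) to $D_1$ therefore shows that $(t_n)$ is bounded. Let $(t,\tau)$ be a limit point of $(t_n,\sigma_n)$. By (6.1), $\lambda=t\mu_\tau$ on $\bigcup_nD_n$. Lower semicontinuity shows that $\lambda$ is bounded, and so $\lambda=t\mu_\tau$. ∎

**Lemma 6.3.** *There are isomorphisms $\kappa_i\colon K_i(A_s)\to H_i$ such that $\mu_\tau(\xi)=\rho(\kappa_0\xi)(\tau)$ for all $\xi\in K_0(A_s)$ and $\tau\in\Delta$. In the unital case, $\kappa_0[e]=u$.*

*Proof.* The classes $\bar r_n$ are compatible. By the Milnor sequence [RS], they are the restrictions of a class $\kappa\in KK(A_s,W)$.

Steps 2 and 3 are rational isomorphisms. So $K_1(A_s)\otimes\mathbb Q=K_1(D_1)\otimes\mathbb Q$, and $K_0(A_s)\otimes\mathbb Q$ has as a basis the classes $x_n$, together with $[e]$ in the unital case. By the choice of $r_1$ and of the $y_n$, the class $\kappa$ is a rational isomorphism.

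For each prime $p$, we have $p^2\mid n!$ for large $n$. So $\kappa$ is surjective on $K_*(\,\cdot\,;\mathbb Z/p)$ by Proposition 5.1(a), and injective by Proposition 5.1(b). The K-groups of a mapping cone of $\kappa$ are therefore torsion groups on which every prime acts bijectively. Such groups are zero, so $\kappa$ induces isomorphisms $\kappa_i$.

The formula for the pairing holds on the $x_n$ and on $[e]$ by construction. These classes span rationally, and $\mathbb R$ is torsion-free, so it holds everywhere. ∎

**Lemma 6.4.** *The groupoid $G_0$ is essentially free.*

*Proof.* Fix $s$, and let $\nu$ be an invariant Radon measure. By Lemma 6.2, its trace is some $t\mu_\tau$. Let $X_m$ be the spectrum of $E(D_m)$. Restriction of characters maps an open subset of $G_0^{(0)}$ to $X_m$. By Definition 3.7, the push-forward of $\nu$ is concentrated on the countably many characters given by diagonal entries of coordinates of $D_m$.

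Let $a\in D_m$ be monomial with $E(a)=0$. Wherever $\alpha_a$ is defined on one of these characters, it sends it to a different diagonal entry of the same coordinate. So none of them is fixed. A fixed point of $\alpha_a$ in $G_0^{(0)}$ restricts to a fixed point in $X_m$, and hence the fixed points form a $\nu$-null set. By separability, the germs of countably many such $\alpha_a$ cover $G_0\setminus G_0^{(0)}$. The result follows. ∎

*Proof of Theorem 3.1.* Let $G_{\mathcal Z}$ be a principal groupoid model for $\mathcal Z$ [DPS, Li]. Let $\mathcal R$ be the full equivalence relation on $\mathbb N$.

For (a), use the stable case of the construction, and put $G=G_0\times G_{\mathcal Z}\times\mathcal R$. Each $A_s\otimes\mathcal Z\otimes\mathcal K$ has a Cartan subalgebra with Weyl groupoid $G$. This algebra is simple by Lemma 6.1, and it is nuclear, so it is classifiable. Tensoring with $\mathcal Z\otimes\mathcal K$ preserves the K-groups, the cone of traces, and the pairing. If $A$ is as in (a), take $s=(K_0(A),K_1(A),\rho_A)$. Lemmas 6.2 and 6.3 and Theorem 2.3 give $A\cong A_s\otimes\mathcal Z\otimes\mathcal K$.

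For (b), use the unital case. The projection $e$ is the indicator function of a compact open set $X\subseteq G_0^{(0)}$ that does not depend on $s$. Put $G^u=G_0|_X\times G_{\mathcal Z}$. This is the Weyl groupoid of $eA_se\otimes\mathcal Z$ for every $s$. Since $\mu_\tau(e)=1$ for all $\tau$, the tracial states of this algebra form the simplex $\Delta$. Its remaining invariants are $(H_0,u,H_1,\rho)$ by Lemma 6.3, and Theorem 2.3 applies again.

For (c), take $G$ as in (a) with $\Delta$ a point. Let $G^\infty$ be its product with the standard groupoid of $\mathcal O_\infty$. Taking $\rho=0$, the algebras $A_s\otimes\mathcal Z\otimes\mathcal K\otimes\mathcal O_\infty$ are stable UCT Kirchberg algebras realising every pair of countable K-groups. By Theorem 2.3, they exhaust this class.

All three groupoids are Weyl groupoids of simple nuclear C\*-algebras, so they are effective, minimal, and amenable. Essential freeness passes from $G_0$ to its reduction to a nonempty open set, because invariant measures extend from that set. It passes to products with principal groupoids, because restricting an invariant measure over a relatively compact open subset of the second factor gives an invariant Radon measure on the first. So $G$ and $G^u$ are essentially free. Finally, $G^\infty$ has no nonzero invariant Radon measure. ∎

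**Remark 6.5.** Several questions are left open. When $\Delta$ is infinite-dimensional, Theorem 3.1 covers any $\sigma$-compact set of values of the pairing, and we do not know whether one groupoid covers all of $\operatorname{Aff}(\Delta)$. We have treated Kirchberg algebras only in the stable case. We also do not claim that our twists come from continuous 2-cocycles, or that our groupoids come from graphs. It would be interesting to know how much of Theorem 3.1 can be achieved by the cocycles of [AB] on a single topological higher-rank graph.
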